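\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\ord}{\operatorname{ord}}

\title[Positivity of {\bf d}-vectors]
{Positivity of {\bf d}-vectors via the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Li proved that non-initial cluster variables of a skew-symmetric
cluster algebra have nonnegative denominator vectors. We give a short proof,
valid for all skew-symmetrizable cluster algebras and all coefficients. Its
main step deduces directly from the Laurent phenomenon that, with principal
coefficients, the variables of one cluster are pairwise coprime in the
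Laurent ring of any other. We do not use positivity of cluster variables,
sign-coherence, the starfish theorem, or any computation in rank two.
\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are generated by
cluster variables, which come in $n$-tuples called clusters. By the Laurent
phenomenon, a cluster variable $z$ can be written in any cluster
$X_{t_0}=(x_1,\dots,x_n)$ as $f/(x_1^{d_1}\cdots x_n^{d_n})$, where $f$ is a
polynomial divisible by no $x_i$. The vector
${\bf d}^{t_0}(z)=(d_1,\dots,d_n)$ is the {\em denominator vector}, or
{\em {\bf d}-vector}, of $z$.

\begin{Conjecture}[{\cite[Conjecture 7.4(1)]{FZ4}}]\label{conjd}
If $z\notin X_{t_0}$, then ${\bf d}^{t_0}(z)\in\mathbb N^n$.
\end{Conjecture}

Early results covered rank two \cite{FZ1}, acyclic skew-symmetric initial
seeds \cite{CK}, surfaces \cite{FST} and finite type \cite{CP}. The main
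result of Cao and Li in \cite[Theorem 4.3]{CL1} is Conjecture \ref{conjd} for
all skew-symmetric cluster algebras. Their proof rests on the expansions that
Lee and Schiffler \cite{LS} developed to prove positivity of cluster
variables. In \cite{CL2} they settled the skew-symmetrizable case, using the
scattering diagrams of \cite{GHKK}.

The closest earlier work, and the simplest proof known to us, is due to Lee,
Li and Schiffler \cite[Theorem 4.1]{LLS}. It avoids positivity. We describe
its outline from memory, and claim no credit for that outline. One passes to
principal coefficients, supposes $d_k<0$, and argues in two steps.
\begin{itemize}
\item[(a)] The quotient $z/x_k$ is Laurent in $X_{t_0}$ and in the $n$
adjacent clusters. By the starfish theorem \cite[Corollary 1.9]{BFZ}, it is
Laurent in every cluster.
\item[(b)] Cluster variables are irreducible (compare
\cite[Theorem 3.1]{GLS} and \cite[Lemma 4.2]{LLS}), so the factorization
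$z=x_k\cdot(z/x_k)$ is trivial.
\end{itemize}
Step (b) is easy, and the difficulty lies in the starfish theorem. Its proof
in \cite{BFZ} compares Laurent rings along three consecutive mutations. So
does the recent short proof for Laurent phenomenon algebras
(\cite[Theorem 1.3]{F}, see also \cite[Section 3.1]{D}), which takes the
caterpillar computations as input.

In this paper we dispense with the starfish theorem and with those
computations. We show in a few lines that a prime element of one Laurent ring
divides at most one variable of each cluster (Proposition \ref{coprime}). The
argument involves just two exchange binomials of a single seed. Step (a) then
becomes Euclid's lemma, and Conjecture \ref{conjd} follows
(Theorem \ref{main}). The statement of Proposition \ref{coprime} can also be
extracted from the factoriality results of \cite{CKQ}, which depend on the
starfish theorem. What we believe to be new is its direct proof. Only two
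results are quoted without proof: the Laurent phenomenon, which is needed to
state the conjecture, and the formula for changing coefficients.

Section 2 fixes notation. Section 3 proves coprimality, and Section 4 proves
the main theorem. Section 5, which is not needed for the main theorem,
recovers the application to cluster monomials made in \cite{CL1}. The results
of \cite{CL1} on {\bf g}-vectors are independent of Conjecture \ref{conjd},
and we do not treat them.

\section{Preliminaries}

\subsection{Cluster patterns and Laurent rings}

Let $(\mathbb P,\oplus,\cdot)$ be a semifield. Its group ring $\mathbb{ZP}$
is a domain. Let $\mathcal F$ be the field of rational functions in $n$
variables over the fraction field of $\mathbb{ZP}$. A {\bf seed} consists of
a free generating tuple $X=(x_1,\dots,x_n)$ of $\mathcal F$, called its
{\bf cluster}, a tuple $(y_1,\dots,y_n)\in\mathbb P^n$, and a
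skew-symmetrizable integer matrix $B=(b_{ij})$. Write $[a]_+=\max(a,0)$. The
{\bf mutation} $\mu_k$ keeps $x_i$ for $i\ne k$ and replaces $x_k$ by $x_k'$,
where
\begin{equation}\label{exchange}
x_kx_k'=P_k:=
\frac{y_k\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}}{1\oplus y_k}.
\end{equation}
It replaces $y_k$ by $y_k^{-1}$, and $y_j$ by
$y_jy_k^{[b_{kj}]_+}(1\oplus y_k)^{-b_{kj}}$ for $j\neq k$. The new matrix is
\begin{equation}\label{matrix}
b_{ij}'=\begin{cases}
-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+&\text{otherwise.}
\end{cases}
\end{equation}

Iterated mutation attaches a seed, with cluster
$X_t=(x_{1;t},\dots,x_{n;t})$, to each vertex $t$ of the $n$-regular tree.
This family is a {\bf cluster pattern}. We write $\mu_kt$ for the neighbour
of $t$ in direction $k$, and drop the index $t$ when the seed is understood.
The {\bf cluster algebra} $\mathcal A$ is the $\mathbb{ZP}$-algebra generated
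by all the {\bf cluster variables} $x_{i;t}$. Put
\[
\LL(t)=\mathbb{ZP}[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}],\qquad
{\bf x}_t^{\bf a}=x_{1;t}^{a_1}\cdots x_{n;t}^{a_n}
\quad({\bf a}\in\mathbb Z^n).
\]

\begin{Theorem}[Laurent phenomenon, {\cite[Theorem 3.1]{FZ1}}]\label{laurent}
$\mathcal A\subseteq\LL(t)$ for every $t$.
\end{Theorem}

\subsection{Principal coefficients and {\bf d}-vectors}

A pattern has {\bf principal coefficients} at $t_0$ if $\mathbb P$ is the
free abelian group on the elements $x_{n+i}:=y_{i;t_0}$, $1\le i\le n$, and
$\oplus$ takes the minimum of exponents. Writing
$y_j=\prod_{i>n}x_i^{b_{ij}}$ extends the matrix of each seed to a
$2n\times n$ matrix $\widetilde B$. These matrices also mutate by
\eqref{matrix}, and at $t_0$ the lower half of $\widetilde B$ is the identity
matrix. In this notation
\[
P_k=\prod_{i=1}^{2n}x_i^{[b_{ik}]_+}+\prod_{i=1}^{2n}x_i^{[-b_{ik}]_+},
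\qquad \LL(t)=\mathbb Z[x_1^{\pm1},\dots,x_{2n}^{\pm1}].
\]
So $\LL(t)$ is a unique factorization domain, whose units are the Laurent
monomials up to sign.

\begin{Theorem}[Separation formula, {\cite[Theorem 3.7]{FZ4}}]\label{sep}
Let a pattern over $\mathbb P$ have the seed $((x_i),(y_i),B)$ at $t_0$.
Consider the pattern with principal coefficients and matrix $B$ at $t_0$, and
let $Z$ be its $l$-th cluster variable at a vertex $s$, viewed as a
subtraction-free rational function of the $2n$ variables at $t_0$. Then
\[
x_{l;s}=\frac{Z(x_1,\dots,x_n,y_1,\dots,y_n)}
{Z|_{\mathbb P}(1,\dots,1,y_1,\dots,y_n)},
\]
where the denominator is evaluated in $\mathbb P$, with $\oplus$ in place of
$+$.
\end{Theorem}

For arbitrary $\mathbb P$, call an element of $\mathcal F$
{\bf subtraction-free} in $X_{t_0}$ if it is a ratio of nonzero polynomials
in $X_{t_0}$ with coefficients in $\mathbb{NP}$. All cluster variables are of
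this kind. Let $\ord$ be the order of vanishing along $x_{k;t_0}=0$ of a
rational function of $X_{t_0}$, so that the $k$-th entry of
${\bf d}^{t_0}(z)$ is $-\ord z$. There is no cancellation in $\mathbb{NP}$,
so
\begin{equation}\label{min}
\ord(f+g)=\min(\ord f,\ord g)\qquad\text{for subtraction-free }f,g.
\end{equation}
Applied to \eqref{exchange}, this gives a recursion for the numbers
$\ord x_{l;s}$ that involves only the exchange matrices. Hence
{\em {\bf d}-vectors do not depend on the coefficients}, as observed in
\cite[(7.7)]{FZ4}.

\section{From the Laurent phenomenon to coprimality of cluster variables}

In this section the pattern has principal coefficients at some vertex. For a
seed $t$ and an index $j\le n$, put
$S_j=\mathbb Z[x_i^{\pm1}: i\le 2n,\ i\ne j]$. Then
\[
P_j\in S_j,\qquad \LL(t)=S_j[x_j^{\pm1}],\qquad
\LL(\mu_jt)=S_j[(x_j')^{\pm1}].
\]
The two lemmas below are standard; compare
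\cite[Lemmas 3.1, 3.2 and 4.1]{BFZ}.

\begin{Lemma}\label{binomials}
The binomials $P_1,\dots,P_n$ of a seed $t$ are pairwise coprime in $\LL(t)$.
\end{Lemma}

\begin{proof}
The columns of $\widetilde B$ are part of a basis of $\mathbb Z^{2n}$.
Indeed, this holds at the initial seed, and \eqref{matrix} consists of
invertible integer operations: add multiples of row $k$ to the other rows,
add multiples of column $k$ to the other columns, and negate row and column
$k$. So $\LL(t)=\mathbb Z[u_1^{\pm1},\dots,u_{2n}^{\pm1}]$ with
$u_j=\prod_ix_i^{b_{ij}}$ for $j\le n$, and $P_j$ is a unit times $1+u_j$.
\end{proof}

\begin{Lemma}\label{two}
$\LL(t)\cap\LL(\mu_jt)\subseteq S_j[x_j,x_j']$.
\end{Lemma}

\begin{proof}
Let $h=\sum_mc_mx_j^m$ with $c_m\in S_j$. We have
$c_mx_j^m=c_mP_j^m(x_j')^{-m}$, so $h\in\LL(\mu_jt)$ forces
$c_mP_j^m\in S_j$ for all $m$. Use the first expression for the terms with
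$m\ge0$, and the second for those with $m<0$.
\end{proof}

\begin{Proposition}\label{coprime}
For all vertices $s$ and $t$, the variables of $X_t$ are pairwise coprime in
$\LL(s)$.
\end{Proposition}

\begin{proof}
Fix a prime element $\pi$ of $\LL(s)$. Divisibility by $\pi$ refers to this
ring, which contains $\mathcal A$. We show that $\pi$ divides at most one
variable of $X_t$, by induction on the distance from $s$ to $t$. It divides
no variable of $X_s$.

Suppose that the claim holds at $t$ and fails at $\mu_kt$. Then $\pi$ divides
$x_k'$ and some $x_j$ with $j\ne k$, and it divides no $x_i$ with $i\neq j$.
Thus $\pi$ divides both $P_j=x_jx_j'$ and $P_k=x_kx_k'$. If $x_j$ occurred in
$P_k$, then $\pi$ would divide exactly one of the two terms of $P_k$, which
is impossible. Hence $P_j,P_k\in S_j$. By Lemma \ref{binomials} they are
coprime in $\LL(t)$. They are then also coprime in $\LL(\mu_jt)$, which is
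isomorphic to $\LL(t)$ as an $S_j$-algebra.

Choose a monomial $N$ in $X_s$ that clears the denominators of the Laurent
polynomials $P_j/\pi$ and $P_k/\pi$, and put $h=N/\pi$. By the Laurent
phenomenon,
\[
hP_j,\ hP_k\ \in\ \mathbb{ZP}[X_s]\ \subseteq\ \mathcal A\ \subseteq\
\LL(t)\cap\LL(\mu_jt).
\]
In either of the last two rings, the reduced denominator of $h$ divides both
$P_j$ and $P_k$, so it is a unit. Therefore $h\in S_j[x_j,x_j']$ by
Lemma \ref{two}. All the generators $x_j$, $x_j'$ and $x_i^{\pm1}$ ($i\ne j$)
of this ring have nonnegative $\pi$-adic valuation. But $h=N/\pi$ has
valuation $-1$, a contradiction.
\end{proof}

\begin{Remark}
The choice of coefficients matters here. For the quiver $1\to2\to3$ with
trivial coefficients, $(1+x_2)/x_1$ and $(1+x_2)/x_3$ lie in one cluster.
Enlarging the coefficients to make exchange binomials coprime is a device
familiar from \cite{FZ1,BFZ}.
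\end{Remark}

\section{Conjecture \ref{conjd} for skew-symmetrizable cluster algebras}

\begin{Theorem}\label{main}
Let $\mathcal A$ be a skew-symmetrizable cluster algebra over any semifield,
$X_{t_0}=(x_1,\dots,x_n)$ any cluster, and $z$ a cluster variable. If the
$k$-th entry of ${\bf d}^{t_0}(z)$ is negative, then $z=x_k$. In particular,
Conjecture \ref{conjd} holds for $\mathcal A$.
\end{Theorem}

\begin{proof}
Let $z=x_{l;s}$. Assume first that $\mathcal A$ has principal coefficients at
$t_0$. By hypothesis,
\[
zM=x_kf,
\]
where $M$ is a monomial in the $x_i$ with $i\ne k$, and
$f\in\mathbb{ZP}[X_{t_0}]\subseteq\mathcal A$. By
Proposition \ref{coprime}, $x_k$ is coprime to $M$ in every $\LL(t)$. Hence
$z/x_k\in\LL(t)$ for every $t$.

We now use the irreducibility argument of \cite{GLS}. Since
$z=x_k\cdot(z/x_k)$ is a unit of $\LL(s)$, so are both factors:
\[
x_k=c^{-1}\,{\bf x}_s^{\bf a},\qquad z/x_k=c\,{\bf x}_s^{\bf b},\qquad
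c\in\pm\mathbb P,\qquad {\bf a}+{\bf b}={\bf e}_l,
\]
where ${\bf e}_l$ is the $l$-th standard basis vector. For each $i$, both
factors also lie in $\LL(\mu_is)$. In that ring $x_{i;s}$ is a unit times a
binomial, hence not a unit, while the other variables of $X_s$ are units. So
$a_i\ge0$ and $b_i\ge0$. Also ${\bf a}\ne0$, because $x_k\notin\mathbb{ZP}$.
Thus ${\bf b}=0$ and $z=cx_k$. As $z$ is subtraction-free, $c$ is a Laurent
monomial in $x_{n+1},\dots,x_{2n}$ with coefficient $+1$.

Now let the coefficients be arbitrary, and let $Z$ be as in
Theorem \ref{sep}. It has the same {\bf d}-vector as $z$. By the above,
$Z=c(x_{n+1},\dots,x_{2n})\,x_k$ for a Laurent monomial $c$. The separation
formula gives
\[
z=\frac{c(y_1,\dots,y_n)\,x_k}{c(y_1,\dots,y_n)}=x_k.\qedhere
\]
\end{proof}

\section{On the proper Laurent monomial property}

Cao and Li apply their theorem through \cite[Theorem 3.3]{CL1}, a statement
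about abstract families of clusters. For completeness we prove it in the
following form. The hypotheses hold for their positive,
{\bf d}-vector-positive generalized Laurent phenomenon patterns. By
Theorem \ref{main}, they also hold for every skew-symmetrizable cluster
pattern.

\begin{Proposition}
Let $\mathbb P$ be an abelian group such that $\mathbb{ZP}$ is a domain, and
let $\{X_t\}_{t\in T}$ be free generating tuples of $\mathcal F$. Suppose
that, for all $s,t\in T$, every $z\in X_s\setminus X_t$ lies in $\LL(t)$, is
subtraction-free in $X_t$, and has ${\bf d}^t(z)\in\mathbb N^n$.

If $u={\bf x}_t^{\bf a}$ with ${\bf a}\in\mathbb N^n$ is not a monomial in
$X_s$, then every term of its expansion in $X_s$ has a negative exponent.
Consequently, the distinct cluster monomials ${\bf x}_t^{\bf a}$
($t\in T$, ${\bf a}\in\mathbb N^n$) are linearly independent over
$\mathbb{ZP}$.
\end{Proposition}

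\begin{proof}
Choose $k$ with $a_k>0$ and $x_{k;t}\notin X_s$, and let $\ord$ be the order
along $x_{k;t}=0$ in the coordinates $X_t$. Then $\ord z\le0$ for all
$z\in X_s$. For nonzero $f\in\LL(s)$, let $w(f)$ be the least value of
$\ord{\bf x}_s^{\bf v}$ over the Laurent monomials ${\bf x}_s^{\bf v}$
occurring in $f$. Since $\mathbb{ZP}$ is a domain, $w(fg)=w(f)+w(g)$. By
\eqref{min}, $w$ agrees with $\ord$ on nonzero polynomials in $X_s$ with
coefficients in $\mathbb{NP}$. As $u$ is a ratio of two such polynomials,
$w(u)=\ord u=a_k>0$. So no ${\bf x}_s^{\bf v}$ with ${\bf v}\in\mathbb N^n$
occurs in $u$.

Given a linear relation among distinct cluster monomials, pick one of them
and expand the relation in its cluster. It occurs in none of the other
expansions, so its coefficient is zero.
\end{proof}

\begin{Remark}
We claim no novelty for this section. The proof is that of \cite{CL1}, with
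positivity replaced by the observation in \cite[Lemma 2.3]{C}, and its last
step is from \cite{CLF}. In \cite{C}, Cao obtains these conclusions for
cluster algebras of geometric type without using {\bf d}-vectors.
\end{Remark}

\end{document}
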